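\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\fs}{f_\rho^*}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}

\title{The Exact Range of Optimality of Misspecified Spectral Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider regression with a target in the interpolation space $[\cH]^s$, $0<s<1$, of a reproducing kernel Hilbert space (RKHS) with eigenvalue decay rate $\beta$ and embedding index $\alpha_0$. Zhang, Li and Lin proved that spectral algorithms are minimax optimal when $s>\alpha_0-1/\beta$. We settle the remaining range in two senses. Over the class of kernels with the embedding property of order $\alpha$, the minimax rate is exactly $n^{-s/\max(\alpha,\,s+1/\beta)}$. Kernel ridge regression and gradient methods attain it for every $s$ with no logarithmic factor, while spectral cut-off can lose one. For an individual kernel, optimality can fail: whenever $s\le\alpha_0-1/\beta$, there is a kernel with these parameters on which no spectral algorithm is minimax optimal, even with oracle tuning. The loss is polynomial when the inequality is strict. All results extend to the $[\cH]^\gamma$-norms.
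\end{abstract}

\section{Introduction}

Let $(x_1,y_1),\dots,(x_n,y_n)$ be independent draws from a distribution $\rho$ on $\cX\times\mathbb R$ with marginal $\mu$ on $\cX$. We wish to estimate $\fs(x)=\E[y\mid x]$. A spectral algorithm does so by applying a regularized inverse of the sample covariance operator of an RKHS $\cH$. The problem is misspecified when $\fs$ is only known to lie in a larger space $[\cH]^s$ with $s<1$.

Suppose that the eigenvalues of $\cH$ decay like $i^{-\beta}$, and let $\alpha_0$ be the infimum of the orders $\alpha$ for which $[\cH]^\alpha$ embeds into $L^\infty$. The main theorem of \citet{ZLL} bounds the squared $[\cH]^\gamma$-error of a tuned spectral algorithm, in probability, by a multiple of
\begin{equation}\label{eq:old}
\begin{cases}
n^{-\frac{s-\gamma}{s+1/\beta}}, & s>\alpha_0-1/\beta,\\[2pt]
\big(\ln^r n/n\big)^{\frac{s-\gamma}{\alpha}}\quad\text{for any }\alpha>\alpha_0,\ r>1, & s\le\alpha_0-1/\beta .
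\end{cases}
\end{equation}
The first rate is minimax optimal. The second is not matched by their lower bound, which leaves open whether spectral algorithms are optimal for all $s\in(0,1)$. This can be asked for the class of all kernels with given parameters, or for each kernel separately. We show that the answers differ.

\begin{itemize}
\item Under the embedding property of order $\alpha$, kernel ridge regression, gradient methods and all other analytic filters attain the rate $n^{-(s-\gamma)/\max(\alpha,s+1/\beta)}$ (Theorem~\ref{thm:upper}). This removes the logarithm from \eqref{eq:old}. For general filters we obtain $r=1$. The bounds hold in expectation and need only bounded noise variance.

\item Both rates are sharp over the class of kernels (Theorem~\ref{thm:lower}). No estimator improves on the first, and spectral cut-off does not improve on the second.

\item For every $s\le\alpha_0-1/\beta$ there is a kernel whose minimax rate is $n^{-(s-\gamma)/(s+1/\beta)}$, but on which every spectral algorithm is slower (Theorem~\ref{thm:sub}). So the range of optimality in \eqref{eq:old} cannot be enlarged, even to its endpoint.
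\end{itemize}

Section~\ref{sec:pre} fixes notation and Section~\ref{sec:main} states the results. Section~\ref{sec:ex} constructs the kernels behind the lower bounds. Section~\ref{sec:disc} discusses the scope of the results, and Section~\ref{sec:proofs} contains the proofs.

\subsection{Related work}

Optimal rates for $\fs\in\cH$ go back to \citet{CDV}. Without an embedding assumption, \citet{LRRC} reach the classical rate for $s>1-1/\beta$. For bounded targets, \citet{PRB} and \citet{FS} obtained rates of the form \eqref{eq:old}, and \citet{ZLL} removed the boundedness assumption. The recent extension to random projections by \citet{WW} keeps the range $s>\alpha_0-1/\beta$. \citet{LPW} replace the embedding property by symmetry of the kernel or by a change of the sampling distribution.

Logarithms enter these analyses through operator concentration inequalities. Leave-one-out arguments avoid them \citep{SW,MR}, and work well for ridge parameters of order at least $1/n$, where all leverages are bounded. We start from the same leave-one-out identity. However, we need ridge parameters of order $n^{-1/\alpha}$, where leverages can be large, and controlling such points is the main new step. Passing from ridge regression to analytic filters by a contour integral is an idea of \citet{LGSL}.

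On the side of lower bounds, \citet{Kah} proves a noiseless minimax bound whose exponent depends only on the source condition. It corresponds to $\alpha=1$, and Theorem~\ref{thm:lower}(a) is a simple two-point argument of the same kind. \citet{PWX} characterize minimax risks over ellipsoids for a given random design. For bounded labels, \citet{JCO} attain the classical rate with a truncated randomized estimator, which is not a spectral algorithm. In finite dimensions, \citet{VZ} show that least squares can be suboptimal for bounded designs with points of high leverage. Theorem~\ref{thm:sub} is in that spirit.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic concepts}

Let $\cX\subseteq\mathbb R^d$ be compact and, without loss of generality, equal to the support of $\mu$. Let $k$ be a continuous kernel with $k(x,x)\le\kappa^2$ and RKHS $\cH$, and write $k_x=k(x,\cdot)$ and $L^2=L^2(\cX,\mu)$. Mercer's theorem gives $k=\sum_i\lambda_i e_i\otimes e_i$, where $(\lambda_i)$ is positive and non-increasing, $(e_i)$ is orthonormal in $L^2$, and $(\lambda_i^{1/2}e_i)$ is an orthonormal basis of $\cH$. The space $[\cH]^s$ consists of the functions $f=\sum_ic_ie_i$ with
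\[
\|f\|_{[s]}^2:=\sum_i\lambda_i^{-s}c_i^2<\infty .
\]
With $X=(x_1,\dots,x_n)$, the covariance operator and its sample version on $\cH$ are
\[
T=\int k_x\otimes k_x\dd\mu(x),\qquad T_X=\frac1n\sum_{i=1}^nk_{x_i}\otimes k_{x_i}.
\]
We write $\langle f,g\rangle_X=n^{-1}\sum_if(x_i)g(x_i)$, with seminorm $\|\cdot\|_X$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that do not depend on $n$.

\subsection{Spectral algorithms}

\begin{definition}[Filter and spectral algorithm]
A filter is a family of functions $\varphi_\nu:[0,\kappa^2]\to[0,\infty)$, indexed by a set of parameters $\nu>0$, such that for some $E,F\ge1$ and $\psi_\nu(z)=1-z\varphi_\nu(z)$,
\begin{equation}\label{eq:filter}
z^a\varphi_\nu(z)\le E\nu^{1-a},\qquad z^a|\psi_\nu(z)|\le F\nu^{-a}\qquad(0\le a\le1).
\end{equation}
The associated spectral algorithm is $\hat f_\nu=\varphi_\nu(T_X)\,n^{-1}\sum_iy_ik_{x_i}$.
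\end{definition}

This includes every filter of \citet{ZLL}, whatever its qualification.

\begin{definition}[Analytic filter]
A filter is analytic if, for $\nu\ge\kappa^{-2}$, the function $\psi_\nu$ extends holomorphically to a neighborhood of
\[
\mathcal D_\nu=\{|\zeta|\le1/(2\nu)\}\cup\{|\zeta|\le2\kappa^2,\ |\arg\zeta|\le\pi/4\}
\]
and satisfies $|\psi_\nu(\zeta)|\le F/(1+\nu|\zeta|)$ on $\mathcal D_\nu$, after enlarging $F$ if necessary.
\end{definition}

Kernel ridge regression and its iterates, $\psi_\nu(\zeta)=(1+\nu\zeta)^{-m}$, are analytic. So are gradient flow, $\psi_\nu(\zeta)=e^{-\nu\zeta}$, and gradient descent, $\psi_\nu(\zeta)=(1-\eta\zeta)^m$ with $\nu=\eta m$ and $\eta\le1/(2\kappa^2)$. For the last one, note that $|1-w|^2\le1-(\sqrt2-1)|w|$ when $|w|\le1$ and $|\arg w|\le\pi/4$. Spectral cut-off, $\varphi_\nu(z)=z^{-1}\mathbf 1\{z\ge1/\nu\}$, is not analytic.

\section{Main results}\label{sec:main}

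\subsection{Assumptions}

Throughout, $0\le\gamma<s\le1$, $\beta>1$ and $p=1/\beta$.

\begin{assumption}[Eigenvalue decay]\label{a:edr}
$\lambda_i\le C_0i^{-\beta}$ for all $i$.
\end{assumption}

If $\lambda_i\asymp i^{-\beta}$, we say that the eigenvalue decay rate (EDR) is $\beta$. Put $M_\alpha^2=\|\sum_i\lambda_i^\alpha e_i^2\|_{L^\infty}$. The embedding index is $\alpha_0=\inf\{\alpha:M_\alpha<\infty\}$.

\begin{assumption}[Embedding property of order $\alpha$]\label{a:emb}
$M_\alpha\le M$, where $0<\alpha\le1$.
\end{assumption}

This holds with some $M$ for $\alpha=1$ and for every $\alpha\in(\alpha_0,1]$. It may also hold for $\alpha=\alpha_0$.

\begin{assumption}[Source condition]\label{a:src}
$\fs\in[\cH]^s$ and $\|\fs\|_{[s]}\le R$.
\end{assumption}

\begin{assumption}[Noise variance]\label{a:noise}
The noise $\varepsilon=y-\fs(x)$ satisfies $\E[\varepsilon^2\mid x]\le\sigma^2$.
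\end{assumption}

For fixed $k$, $\mu$ and $R,\sigma>0$, let
\[
\cR_n=\inf_{\hat f}\sup_\rho\E\|\hat f-\fs\|_{[\gamma]}^2,
\]
where $\rho$ ranges over the distributions with marginal $\mu$ that satisfy Assumptions~\ref{a:src} and~\ref{a:noise}. By \citet[Theorem~2]{ZLL}, if the EDR is $\beta$, then
\begin{equation}\label{eq:classical}
\cR_n\gtrsim n^{-\frac{s-\gamma}{s+p}} .
\end{equation}

\subsection{Convergence results}

\begin{theorem}[Upper bound]\label{thm:upper}
Suppose that Assumptions~\ref{a:edr}--\ref{a:noise} hold, $n\ge3$ and $\nu\ge\kappa^{-2}$. Then
\begin{equation}\label{eq:main}
\E\|\hat f_\nu-\fs\|_{[\gamma]}^2\le C\Big(R^2\nu^{-(s-\gamma)}+\frac{\sigma^2\nu^{\gamma+p}}{n}\Big)
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(a)] The filter is analytic and $\nu^\alpha\le A_0n$, where $A_0$ is any constant. In particular, $\nu\asymp n^{1/\max(\alpha,s+p)}$ gives
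\[
\E\|\hat f_\nu-\fs\|_{[\gamma]}^2\lesssim n^{-\frac{s-\gamma}{\max(\alpha,\,s+p)}} .
\]
\item[(b)] The filter is arbitrary and $\nu^\alpha\le cn/\ln n$ for a sufficiently small $c>0$. In particular, if $s+p\le\alpha$, such a $\nu$ of order $(n/\ln n)^{1/\alpha}$ gives the rate $(\ln n/n)^{(s-\gamma)/\alpha}$.
\end{enumerate}
The constants $C$ and $c$ depend only on $\alpha,\beta,s,\gamma,\kappa,C_0,M,E,F$ and $A_0$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $p<\alpha<1$.
\begin{enumerate}
\item[(a)] Let $\mu$ be uniform on $[0,1]$. There is a continuous kernel with EDR $\beta$, embedding index $\alpha$ and $M_\alpha<\infty$ such that, for all $s$ and $\gamma$,
\[
\cR_n\gtrsim n^{-\frac{s-\gamma}{\max(\alpha,\,s+p)}} .
\]
\item[(b)] For all large $n$ and every $\nu>0$, there are a kernel and a distribution satisfying Assumptions~\ref{a:edr}--\ref{a:noise} with $C_0=1$ and $M^2=\kappa^2=3$, for which spectral cut-off has
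\[
\E\|\hat f_\nu-\fs\|_{[\gamma]}^2\ge cR^2(\ln n/n)^{\frac{s-\gamma}{\alpha}} .
\]
Here $c>0$ does not depend on $n$ or $\nu$.
\end{enumerate}
\end{theorem}

Thus analytic spectral algorithms are minimax optimal over the class of kernels, up to a constant factor, for all $s\in(0,1]$. On a particular kernel, another method may do much better.

\begin{theorem}[Suboptimality on a fixed kernel]\label{thm:sub}
Let $p<\alpha<1$ and $s\le\alpha-p$. Put $\iota=0$ if $s<\alpha-p$ and $\iota=1$ if $s=\alpha-p$, and let
\[
r_n=\min\Big\{\big(\ln^\iota n/n\big)^{\frac{s-\gamma}{\alpha}},\ n^{-\frac{s-\gamma-p(1-s)}{s+p}}\Big\}.
\]
Let $\mu$ be uniform on $[0,1]$. There is a continuous kernel with EDR $\beta$ and embedding index $\alpha$, and with $M_\alpha<\infty$ if $\iota=0$, that has the following properties.
\begin{enumerate}
\item[(a)] $\cR_n\asymp n^{-(s-\gamma)/(s+p)}$.
\item[(b)] For every filter and every $\delta\in(0,1)$ there is $c>0$ such that, for all large $n$, some $\fs$ satisfying Assumption~\ref{a:src} has
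\[
\inf_{\nu}\|\hat f_\nu-\fs\|_{[\gamma]}^2\ge c\,r_n
\]
with probability at least $1-\delta$, under any noise satisfying Assumption~\ref{a:noise}.
\end{enumerate}
\end{theorem}

The ratio $r_n/\cR_n$ grows like a power of $n$ if $\iota=0$, and like a power of $\ln n$ if $\iota=1$. The infimum in (b) is taken after seeing the data, so it covers every rule for choosing $\nu$.

\begin{corollary}[Optimality]\label{cor}
Let $1/\beta\le\alpha_0<1$ and $0<s<1$. Tuned spectral algorithms are minimax optimal on every RKHS with EDR $\beta$ and embedding index $\alpha_0$ if and only if $s>\alpha_0-1/\beta$.
\end{corollary}

Sufficiency is due to \citet{ZLL}. In expectation, it follows from \eqref{eq:classical} and Theorem~\ref{thm:upper}(b) with $\alpha_0<\alpha<\min(1,s+p)$. Necessity is Theorem~\ref{thm:sub}.

\section{Examples: RKHS with embedding index $\alpha_0>1/\beta$}\label{sec:ex}

Let $\mu$ be uniform on $[0,1]$ and $p<\alpha<1$. For an interval $I$ with left endpoint $x_I$, define the continuous function
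\[
b_I(x)=\sqrt{2/|I|}\,\sin\big(\pi(x-x_I)/|I|\big)\,\mathbf 1_I(x).
\]
It has $\|b_I\|_{L^2}=1$ and $\|b_I\|_{L^\infty}^2=2/|I|$. By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\mathbb P\big(\|b_I\|_X^2\notin[\tfrac12,\tfrac32]\big)\le\frac{8}{n|I|}.
\end{equation}
Let $k_0$ be the kernel with eigenvalues $i^{-\beta}$ and eigenfunctions $2\sin(2\pi ix)\mathbf 1_{[1/2,1]}(x)$, $i\ge1$. We add to it terms supported on disjoint subintervals of $[0,1/2]$. The constant $c_0>0$ below is small enough for these intervals to fit.

\subsection{A kernel on which every method is slow}\label{sec:ex1}

Take disjoint intervals $I_j$ of length $c_02^{-j\alpha}$, and set
\[
k=k_0+\sum_{j\ge1}2^{-j}\,b_{I_j}\otimes b_{I_j}.
\]
The number of eigenvalues above $u\in(0,1)$ is $u^{-p}+O(\ln(2/u))$, so the EDR is $\beta$. The supremum of $\sum_i\lambda_i^{a}e_i^2$ on $I_j$ is of order $2^{-j(a-\alpha)}$. Hence $\alpha_0=\alpha$ and $M_\alpha<\infty$. The case $a=1$ shows that the series converges uniformly, so $k$ is continuous.

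\subsection{A kernel on which spectral algorithms are suboptimal}\label{sec:ex2}

Let $s$ and $\iota$ be as in Theorem~\ref{thm:sub}. The kernel consists of blocks indexed by integer pairs $(j,l)$ with $j\ge1$ and $0\le l\le pj/4$. Block $(j,l)$ has parameters
\[
t=2^{-j},\qquad q=4^lt^{p/2}\le1,\qquad w=2^{-l}\,\mathbf 1\{l\ge1\},
\]
and three intervals of its own, with lengths
\[
|I_1|=\begin{cases}c_0t^\alpha j^{-\iota},&l\ge1,\\ c_0t^{s+p},&l=0,\end{cases}
\qquad |I_2|=|I_3|=c_0t^s .
\]
Write $b_m=b_{I_m}$ and define
\[
g_1=b_1+qb_2,\qquad g_2=q(b_2-qb_1+wb_3),\qquad
k=k_0+\sum_{(j,l)}t\,(g_1\otimes g_1+g_2\otimes g_2).
\]
The functions $g_1,g_2$ are orthogonal in $L^2$. They are therefore eigenfunctions, with eigenvalues in $[t,2t]$ and $[q^2t,3q^2t]$, and $\sqrt t g_1,\sqrt tg_2$ are orthonormal in $\cH$. Uniformly over the blocks and $a\in[0,1]$,
\begin{equation}\label{eq:blocknorm}
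\|v_1g_1+v_2g_2\|_{[a]}^2\asymp t^{-a}\big(v_1^2+q^{2-2a}v_2^2\big).
\end{equation}

The blocks contribute $O(\ln^2(2/u))$ eigenvalues above $u$, so the EDR is $\beta$. On the support of a block, the supremum of $\sum_i\lambda_i^ae_i^2$ is $O(t^{a-\alpha}j^\iota)$, and it has exactly this order when $l\ge1$. As before, $k$ is continuous, $\alpha_0=\alpha$, and $M_\alpha<\infty$ if $\iota=0$.

The construction works as follows. When the sample misses $I_1$, the coefficients of a block with $l\ge1$ can still be recovered from $I_2$ and $I_3$. A filter whose threshold lies between the two sample eigenvalues of the block instead attributes part of $g_2$ to $g_1$, whose $L^2$-norm is much larger. The blocks are arranged so that every threshold causes a large error in at least one of them.

\section{Discussion}\label{sec:disc}

\subsection{Comparison with related results}

Markov's inequality turns Theorem~\ref{thm:upper} into a bound that holds with probability $1-\delta$, at the price of a factor $1/\delta$. The bound of \citet{ZLL} has the factor $\ln^2(6/\delta)$, under a Bernstein condition on the noise and for $n$ beyond a threshold depending on $\delta$. In the second regime of \eqref{eq:old}, both of our bounds are smaller for every fixed $\delta$ and large $n$.

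At the endpoint $s=\alpha_0-p$, it matters whether the infimum defining $\alpha_0$ is attained. If $M_{\alpha_0}<\infty$ and the EDR is $\beta$, analytic filters are minimax optimal by Theorem~\ref{thm:upper}(a). If $M_{\alpha_0}=\infty$, they need not be, by Theorem~\ref{thm:sub}.

\subsection{The size of the gap}

Let $s<\alpha-p$. Then $r_n=n^{-(s-\gamma)/\alpha}$ exactly when
\[
(s-\gamma)\Big(1-\frac{s+p}{\alpha}\Big)\le p(1-s).
\]
The left side is at most $s(1-s)-sp$, so this holds for all $s$, $\gamma$ and $\alpha$ when $\beta\le4$. In these cases the gap is as large as it can be: the minimax rate equals the lower bound \eqref{eq:classical}, and no spectral algorithm beats the rate in Theorem~\ref{thm:upper}(a). For the other parameters we prove a polynomial gap but do not determine its largest possible exponent.

The kernel of Theorem~\ref{thm:sub} depends on $s$, but not on $n$ or the filter. The estimator in part (a) uses its eigenfunctions, as the definition of $\cR_n$ allows. The kernel of Theorem~\ref{thm:lower}(b) depends on $n$ and $\nu$, so that result concerns guarantees that are uniform over the class.

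\section{Proofs}\label{sec:proofs}

\subsection{Some bounds}

We work with the complexification of $\cH$. H\"older's inequality gives
\begin{equation}\label{eq:interp}
\|g\|_{[\gamma]}\le\|g\|_{L^2}^{1-\gamma}\|g\|_\cH^\gamma .
\end{equation}
The Cauchy--Schwarz inequality and $\lambda_i^{-\alpha}\le t^{-\alpha}(1+t/\lambda_i)$ give
\begin{equation}\label{eq:emb}
|g(x)|^2\le M_\alpha^2t^{-\alpha}\big(\|g\|_{L^2}^2+t\|g\|_\cH^2\big)\qquad(g\in\cH,\ t>0)
\end{equation}
for all $x$ outside a fixed null set, which we discard.

A \emph{sample} $\omega$ is a finite list of points, in which repeated points count as distinct entries. Whatever its length, we normalize by $n$:
\[
T_\omega=\frac1n\sum_{a\in\omega}k_a\otimes k_a,\qquad\|g\|_\omega^2=\frac1n\sum_{a\in\omega}|g(a)|^2 .
\]
Let $\Sigma=\{\zeta\ne0:|\arg\zeta|\le3\pi/4\}$. For parameters $\theta\ge0$ and $\zeta\in\Sigma$, put
\[
W=T_\omega+\theta T+\zeta,\qquad \cE(g)=\|g\|_\omega^2+\theta\|g\|_{L^2}^2+|\zeta|\,\|g\|_\cH^2 .
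\]
The operator $W$ is invertible. Since $\cos(3\pi/8)>1/3$,
\begin{equation}\label{eq:coer}
|\langle Wg,h\rangle_\cH|\le\sqrt{\cE(g)\cE(h)},\qquad\cE(g)\le3|\langle Wg,g\rangle_\cH| .
\end{equation}
Define $g_x=W^{-1}k_x$ and
\[
G(x,y)=\frac{g_x(y)}{n},\qquad
\ell(x)=\sup_{g\ne0}\frac{|g(x)|^2}{n\cE(g)},\qquad
B(x)=n\int|G(x,y)|^2\dd\mu(y).
\]
The kernel $G$ is symmetric, because $W^{-1}$ is a function of a real self-adjoint operator. We call $\ell(x)$ the leverage of $x$. It does not increase when points are added to $\omega$, and $\ell(a)\le1$ for $a\in\omega$. When needed, a superscript indicates the sample and a subscript indicates the parameters.

\begin{lemma}\label{lem:basic}
We have
\begin{equation}\label{eq:rows}
|G(x,y)|^2\le9\ell(x)\ell(y),\qquad\sum_{a\in\omega}|G(x,a)|^2+\theta B(x)\le9\ell(x).
\end{equation}
If $\theta>0$ and $M_\alpha^2\le An|\zeta|^\alpha$ for some $A>0$, then
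\begin{equation}\label{eq:lev}
\ell(x)\le\frac{A}{\min(1,\theta)},\qquad\ell(x)^2\le9A\big(B(x)+9\ell(x)\big).
\end{equation}
If $\omega'=\omega\cup S$ is obtained by appending a list $S$, then
\begin{equation}\label{eq:res}
G^\omega(x,y)=G^{\omega'}(x,y)+\sum_{a\in S}G^{\omega'}(x,a)\,G^\omega(a,y).
\end{equation}
\end{lemma}

\begin{proof}
Since $|h(x)|=|\langle Wg_x,h\rangle_\cH|$, the inequalities \eqref{eq:coer} give
\[
n\ell(x)\le\cE(g_x)\le3|g_x(x)|\le3\sqrt{n\ell(x)\cE(g_x)} .
\]
Thus $\cE(g_x)\le9n\ell(x)$, which implies \eqref{eq:rows}. The first bound in \eqref{eq:lev} follows from \eqref{eq:emb} with $t=|\zeta|$. For the second, apply \eqref{eq:emb} to $g_x$ and use $|g_x(x)|\ge n\ell(x)/3$. Finally, \eqref{eq:res} is the identity $(W^\omega)^{-1}=(W^{\omega'})^{-1}+(W^\omega)^{-1}T_S(W^{\omega'})^{-1}$ applied to $k_x$.
\end{proof}

The next lemma bounds a product of values of $G^\omega$ by values of $G^{\omega'}$ along a tree. The loss depends only on the leverage of the added points.

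\begin{lemma}\label{lem:tree}
Let $\omega'=\omega\cup S$ with $|S|=m$, and let $y\in\cX$. Suppose that $\ell^\omega\le L$ on $S$, where $L\ge1$. Give the complete graph on the $m+1$ vertices $S\cup\{y\}$ the weights
\[
Q(a,b)=|G^{\omega'}(a,b)|^2,\qquad Q(y,a)=\frac{|G^{\omega'}(y,a)|^2}{1+\ell^{\omega'}(y)}\qquad(a,b\in S).
\]
Then it has a spanning tree $\mathcal T$ such that
\[
\prod_{a\in S}\frac{|G^\omega(y,a)|^2}{1+\ell^\omega(y)}\le(144m^4L^3)^m\prod_{\{a,b\}\in\mathcal T}Q(a,b).
\]
\end{lemma}

\begin{proof}
For $a,b\in S$ put
\[
\xi_a=\frac{G^\omega(a,y)}{\sqrt{1+\ell^\omega(y)}},\qquad
\xi'_a=\frac{G^{\omega'}(a,y)}{\sqrt{1+\ell^\omega(y)}},\qquad H_{ab}=G^{\omega'}(a,b).
\]
Then $|\xi_a|\le3\sqrt L$, $|\xi'_a|^2\le Q(y,a)$, and $\xi=\xi'+H\xi$ by \eqref{eq:res}.

We grow the tree greedily from $y$, as in Prim's algorithm. Let $U\subseteq S$ be the set of vertices not yet attached, and let $Q_*$ be the largest weight of an edge between $U$ and its complement. We have
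\[
(I-H_{UU})\xi_U=\xi'_U+H_{U,S\setminus U}\,\xi_{S\setminus U},
\]
and each entry on the right has modulus at most $3m\sqrt{LQ_*}$. By \eqref{eq:res} for the pair $\omega'\setminus U\subseteq\omega'$, the inverse of $I-H_{UU}$ is $I+(G^{\omega'\setminus U}(a,b))_{a,b\in U}$. Since $\omega\subseteq\omega'\setminus U$, its absolute row sums are at most $1+3mL\le4mL$. Hence $|\xi_b|^2\le144m^4L^3Q_*$ for every $b\in U$. Attach a vertex $b\in U$ by an edge of weight $Q_*$ and repeat. Multiplying the $m$ inequalities for the attached vertices proves the lemma.
\end{proof}

\subsection{An oracle inequality without logarithms}

For $f\in L^2$, let $\tilde f_\zeta=(T_X+\zeta)^{-1}n^{-1}\sum_if(x_i)k_{x_i}$ be the ridge estimator computed from noiseless values of $f$.

\begin{proposition}\label{prop:oracle}
Let $0<\alpha\le1$, $A\ge1$ and $\zeta\in\Sigma$ satisfy $M_\alpha^2\le An|\zeta|^\alpha$. Then, for all $f\in L^2$ and $h\in\cH$,
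\[
\E\|\tilde f_\zeta-f\|_{L^2}^2\le CD,\qquad D:=\|f-h\|_{L^2}^2+|\zeta|\,\|h\|_\cH^2,
\]
where $C$ depends only on $\alpha$ and $A$.
\end{proposition}

In this subsection we fix $\zeta,f,h$, and all constants depend only on $\alpha$ and $A$. Put $r=f-h$. For $0\le\theta\le1$ define
\[
u_\theta^\omega=W^{-1}\Big(\frac1n\sum_{a\in\omega}r(a)k_a-\zeta h\Big),\qquad e_\theta^\omega=r-u_\theta^\omega .
\]
Then $u_0^X=\tilde f_\zeta-h$ and $e_0^X=f-\tilde f_\zeta$. The term $\theta T$ in $W$ is an auxiliary regularization, which we remove at the end. By \eqref{eq:coer} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:energy}
\cE(u_\theta^\omega)\le9\big(\|r\|_\omega^2+|\zeta|\,\|h\|_\cH^2\big).
\end{equation}
So if $\omega$ is an i.i.d.\ sample from $\mu$ of length $n+O(1)$,
\begin{equation}\label{eq:apriori}
\E\big(\|e_\theta^\omega\|_\omega^2+\theta\|e_\theta^\omega\|_{L^2}^2\big)\le CD .
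\end{equation}
For $\omega'=\omega\cup S$ we have $W^\omega(u^{\omega'}_\theta-u^\omega_\theta)=n^{-1}\sum_{a\in S}e^{\omega'}_\theta(a)k_a$. Therefore
\begin{equation}\label{eq:update}
e_\theta^\omega(x)=e_\theta^{\omega'}(x)+\sum_{a\in S}e_\theta^{\omega'}(a)\,G_\theta^\omega(a,x).
\end{equation}

The main step is to show that very little error lies where $B$ is large.

\begin{lemma}\label{lem:bad}
There is $\theta_0\in(0,\frac12)$ with the following property. Let $0<\theta\le\theta_0$ and $\theta'\in\{\theta,2\theta\}$, and let $\omega$ be an i.i.d.\ sample of length $n$ or $n+1$. Then
\[
\E\int_\Omega|e_{\theta'}^\omega|^2\dd\mu\le C\theta D,\qquad
\Omega:=\big\{x:B_\theta^\omega(x)\ge2\theta^{-1/8}\big(1+\ell_\theta^\omega(x)\big)\big\}.
\]
\end{lemma}

On $\Omega$, the integral of $|G(x,\cdot)|^2$ against $n\mu$ greatly exceeds the bound \eqref{eq:rows} on its sum over the sample. We exploit this discrepancy $m$ times by adding $m$ points to the sample. Lemma~\ref{lem:tree} requires these points to have moderate leverage, so we first increase the regularization until they do.

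\begin{proof}
\textbf{Step 1: levels of regularization.} Put
\[
\eta=\frac{\alpha}{8(\alpha+15)},\qquad\Gamma=\theta^{-\eta},\qquad L_0=\Gamma^{5/\alpha},\qquad L_i=\Gamma\ \ (i\ge1),\qquad K_i=\Gamma L_i^3 .
\]
Then $K_0=\theta^{-1/8}$. Let $\tau_i=L_0\cdots L_{i-1}$, with $\tau_0=1$. Let $G_i,\ell_i,B_i$ correspond to the parameters $(\tau_i\theta,\tau_i\zeta)$ and, unless primed, to the sample $\omega$. Set
\[
\Omega_i=\{B_i\ge2K_i(1+\ell_i)\},\qquad V_i=\{\ell_i\le L_i\},\qquad i_*=\lceil1/\eta\rceil .
\]
Thus $\Omega_0=\Omega$. If $\theta_0$ is small enough, then
\begin{equation}\label{eq:levels}
\cX\setminus V_i\subseteq\Omega_{i+1},\qquad V_{i_*}=\cX .
\end{equation}
Indeed, outside $V_i$ we have $\ell_{i+1}\ge\ell_i/L_i>1$. At level $i+1$, \eqref{eq:lev} holds with $A\Gamma^{-5}$ in place of $A$. So for large $\Gamma$,
\[
B_{i+1}\ge\ell_{i+1}\Big(\frac{\Gamma^5}{9A}-9\Big)\ge2\Gamma^4(1+\ell_{i+1})\quad\text{outside }V_i .
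\]
Also $\tau_{i_*}\theta\ge1$, so $\ell_{i_*}\le A\le\Gamma$ everywhere. This proves \eqref{eq:levels}.

Put $P=9A^2\theta^{-2}$. For any sample, at every level and also for the parameters $(\theta',\zeta)$, Lemma~\ref{lem:basic} gives
\begin{equation}\label{eq:crude}
|G(x,y)|^2\le P,\qquad\sum_{a\text{ in the sample}}|G(x,a)|^2\le P,\qquad B(x)\le P .
\end{equation}

\textbf{Step 2: expanding the indicator of $\Omega$.} Let $m=\lceil(4i_*+6)/\eta\rceil$ and $\bar\mu=n\mu$, and define
\[
Z_i(y)=\frac1{K_i}\int_{V_i}\frac{|G_i(y,a)|^2}{1+\ell_i(y)}\dd\bar\mu(a).
\]
If $y\in\Omega_i$ and $Z_i(y)<1$, the part of the integral $B_i(y)$ over $\cX\setminus V_i$ is at least $K_i\ge1$. Hence
\[
\mathbf 1_{\Omega_i}(y)\le Z_i(y)^m+\int_{\cX\setminus V_i}|G_i(y,y')|^2\dd\bar\mu(y').
\]
Iterating with \eqref{eq:levels} bounds the expectation in the lemma by $\sum_{i=0}^{i_*}\mathcal I_i$, where
\[
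\mathcal I_i=K_i^{-m}\,\E\int\frac{|e_{\theta'}^\omega(y_0)|^2}{n}\prod_{j<i}|G_j(y_j,y_{j+1})|^2\prod_{a\in S}\frac{|G_i(y_i,a)|^2\,\mathbf 1_{V_i}(a)}{1+\ell_i(y_i)}\dd\bar\mu^{i+1}(y)\dd\bar\mu^m(S).
\]
Here $y=(y_0,\dots,y_i)$ and $S=(a_1,\dots,a_m)$.

\textbf{Step 3: passing to the enlarged sample.} Let a prime on $e$, $G$ or $\ell$ refer to $\omega'=\omega\cup S$. By \eqref{eq:update}, \eqref{eq:res} and \eqref{eq:crude},
\[
|e_{\theta'}^\omega(y_0)|^2\le CP\sum_{v\in S\cup\{y_0\}}|e'_{\theta'}(v)|^2,\qquad
|G_j(y_j,y_{j+1})|^2\le CP\sum_{v\in S\cup\{y_{j+1}\}}|G_j'(y_j,v)|^2 .
\]
Apply Lemma~\ref{lem:tree} to the product over $S$, bound its tree by the sum over all trees, and drop the indicators. The integrand is then at most $CL_i^{3m}P^{i+1}$ times a sum of $O(1)$ terms of the form
\begin{equation}\label{eq:term}
\frac{|e'_{\theta'}(v)|^2}{n}\prod_{j<i}|G_j'(y_j,v_j)|^2\prod_{\{a,b\}\in\mathcal T}Q(a,b).
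\end{equation}
In each term, $v\in S\cup\{y_0\}$, $v_j\in S\cup\{y_{j+1}\}$, and $\mathcal T$ is a fixed tree on the labelled vertices $S\cup\{y_i\}$. Together, $\mathcal T$ and the edges $\{y_j,v_j\}$ form a tree on $S\cup\{y_0,\dots,y_i\}$.

\textbf{Step 4: exchangeability.} The primed quantities do not depend on the order of $\omega'$, and $\omega'$ has at least $n^m$ ordered $m$-tuples of distinct entries. So the expectation of the $\bar\mu^m$-integral of \eqref{eq:term} over $S$ is at most the expectation of its sum over all $S\in(\omega')^m$, where $\omega'$ is now an i.i.d.\ sample of length $|\omega|+m$.

Fix $\omega'$ and root the tree at $v$. Remove the leaves one at a time, summing a vertex of $S$ over $\omega'$ and integrating a vertex $y_j$ against $\bar\mu$.
\begin{itemize}
\item Removing a vertex of $S$ along an edge of $\mathcal T$ costs a factor of at most $9$, by \eqref{eq:rows}. Indeed, its parent either lies in $\omega'$, where $\ell_i'\le1$, or is $y_i$, in which case $Q$ contains the factor $1/(1+\ell_i'(y_i))$.
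\item Any other removal costs at most $P$, by \eqref{eq:crude}. There are at most $i+1$ of these: one for each edge $\{y_j,v_j\}$, and possibly the removal of $y_i$ along an edge of $\mathcal T$.
\item The root contributes $\|e'_{\theta'}\|_{L^2}^2$ or $\|e'_{\theta'}\|_{\omega'}^2$. Each has expectation at most $CD/\theta$, by \eqref{eq:apriori}.
\end{itemize}
Consequently,
\[
\mathcal I_i\le C\,(L_i^3/K_i)^m\,P^{2i+2}\,D/\theta\le C\theta^{\eta m-4i-5}D\le C\theta D .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:oracle}]
Let $0<\theta\le\theta_0$ and $K=\theta^{-1/8}$. Outside $\Omega$, the second bound in \eqref{eq:lev} gives
\begin{equation}\label{eq:good}
\ell_{2\theta}\le\ell_\theta\le CK,\qquad B_\theta\le CK^2 .
\end{equation}
With $S=\{x\}$, \eqref{eq:update} is the leave-one-out identity
\begin{equation}\label{eq:loo}
e_{\theta'}^\omega(x)=\big(1+G_{\theta'}^\omega(x,x)\big)\,e_{\theta'}^{\omega\cup x}(x).
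\end{equation}
Let $\omega$ be i.i.d.\ of length $n$ or $n+1$, and let $\omega^+$ have one more point. For any function $\Psi^\omega$ that does not depend on the order of the sample, exchangeability gives
\begin{equation}\label{eq:exch}
\E\int|\Psi^{\omega\cup x}(x)|^2\dd\mu(x)\le\E\|\Psi^{\omega^+}\|_{\omega^+}^2 .
\end{equation}
Use Lemma~\ref{lem:bad} on $\Omega$, and \eqref{eq:good}--\eqref{eq:exch} with \eqref{eq:apriori} outside $\Omega$. For both sample lengths this yields
\begin{equation}\label{eq:first}
\E\|e_{\theta'}^\omega\|_{L^2}^2\le CK^2D,\qquad\theta'\in\{\theta,2\theta\}.
\end{equation}

We next show that the differences $d=e_{2\theta}-e_\theta=u_\theta-u_{2\theta}$ are much smaller. Since $W_\theta d=\theta Tu_{2\theta}$, \eqref{eq:coer} gives $\cE_\theta(d)\le3\theta\|u_{2\theta}\|_{L^2}\|d\|_{L^2}$. By \eqref{eq:first} for a sample $X^+$ of length $n+1$,
\[
\E\|d^{X^+}\|_{X^+}^2\le C\theta K^2D .
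\]
Likewise, $w=(W_\theta^{-1}-W_{2\theta}^{-1})k_x$ solves $W_{2\theta}w=\theta TW_\theta^{-1}k_x$, so $\cE_{2\theta}(w)\le9\theta nB_\theta(x)$. For $x\notin\Omega$ it follows that
\[
|G_\theta(x,x)-G_{2\theta}(x,x)|^2\le9\theta\,\ell_{2\theta}(x)B_\theta(x)\le C\theta K^3 .
\]
Subtracting the two versions of \eqref{eq:loo} gives
\[
d^X(x)=\big(1+G^X_\theta(x,x)\big)\,d^{X\cup x}(x)+\big(G^X_{2\theta}(x,x)-G^X_\theta(x,x)\big)\,e_{2\theta}^{X\cup x}(x).
\]
Use this identity and \eqref{eq:exch} outside $\Omega$, and Lemma~\ref{lem:bad} on $\Omega$. We obtain
\[
\E\|d^X\|_{L^2}^2\le C\theta(K^4+K^3+1)D\le C\theta^{1/2}D .
\]
The square roots of these bounds are summable over $\theta=2^{-j}\theta_0$. Moreover $\E\|e_{\theta_0}^X\|_{L^2}^2\le CD$ by \eqref{eq:apriori}, and $e_\theta^X\to e_0^X$ in $L^2$ as $\theta\to0$. Minkowski's inequality and Fatou's lemma give $\E\|e_0^X\|_{L^2}^2\le CD$.
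\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $\lambda=1/\nu$ and $f=\fs$. Write $\hat f_\nu=\bar f+\xi$, where
\[
\bar f=\varphi_\nu(T_X)\frac1n\sum_if(x_i)k_{x_i},\qquad\xi=\varphi_\nu(T_X)\frac1n\sum_i\varepsilon_ik_{x_i}.
\]
The risk equals $\E\|\bar f-f\|_{[\gamma]}^2+\E\|\xi\|_{[\gamma]}^2$. In both cases of the theorem, Proposition~\ref{prop:oracle} applies with a single constant $A$ to all $\zeta\in\Sigma$ with $|\zeta|\ge\lambda/2$.

\textbf{Step 1: the variance.} Let $h_i=\lambda_i^{1/2}e_i$ and $t\ge\lambda$. The function $t(T_X+t)^{-1}h_i$ is the error of noiseless ridge regression with target $h_i$. Proposition~\ref{prop:oracle}, with $h=0$ and with $h=h_i$, bounds its expected squared $L^2$-norm by $C\min(\lambda_i,t)$. Assumption~\ref{a:edr} gives $\sum_i\min(\lambda_i,t)\le Ct^{1-p}$. Hence
\[
\E\tr\big(T(T_X+\lambda)^{-1}\big)=\int_\lambda^\infty\sum_i\E\|(T_X+t)^{-1}h_i\|_{L^2}^2\dd t\le C\nu^p .
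\]
By \eqref{eq:filter}, $z\varphi_\nu(z)^2$ is at most $2E^2/(z+\lambda)$ and at most $E^2\nu^2\min(z,\lambda)$. The first bound gives $\E\|\xi\|_{L^2}^2\le C\sigma^2\nu^p/n$. The second, with $\E\langle T_Xh_i,h_i\rangle_\cH=\lambda_i$, gives
\[
\E\|\xi\|_\cH^2\le\frac{\sigma^2E^2\nu^2}{n}\sum_i\min(\lambda_i,\lambda)\le\frac{C\sigma^2\nu^{1+p}}{n}.
\]
By \eqref{eq:interp} and H\"older's inequality, $\E\|\xi\|_{[\gamma]}^2\le C\sigma^2\nu^{\gamma+p}/n$.

\textbf{Step 2: a reduction for the bias.} For $t>0$, let $f_t$ be the projection of $f$ onto the eigenfunctions with $\lambda_i\ge t$. Then
\[
\|f-f_t\|_{L^2}^2+t\|f_t\|_\cH^2\le R^2t^s,\qquad\|f-f_t\|_{[\gamma]}^2\le R^2t^{s-\gamma}.
\]
So, by \eqref{eq:interp}, any random $g\in\cH$ satisfies
\begin{equation}\label{eq:reduce}
\E\big(\|g-f_t\|_{L^2}^2+t\|g-f_t\|_\cH^2\big)\lesssim R^2t^s
\quad\Longrightarrow\quad
\E\|g-f\|_{[\gamma]}^2\lesssim R^2t^{s-\gamma}.
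\end{equation}

\textbf{Step 3: the bias of an analytic filter.} Since $\psi_\nu(0)=1$, the residue theorem gives, for $0<z\le\kappa^2$,
\[
\frac1{2\pi\mathrm i}\oint_{\partial\mathcal D_\nu}\frac{\psi_\nu(\zeta)}{\zeta(z-\zeta)}\dd\zeta=\varphi_\nu(z),\qquad
\frac1{2\pi\mathrm i}\oint_{\partial\mathcal D_\nu}\frac{\psi_\nu(\zeta)}{\zeta}\dd\zeta=1 .
\]
The vector $\sum_if(x_i)k_{x_i}$ lies in the range of $T_X$. Therefore
\[
\bar f-f=\frac1{2\pi\mathrm i}\oint_{\partial\mathcal D_\nu}\frac{\psi_\nu(\zeta)}{\zeta}\,(\tilde f_{-\zeta}-f)\dd\zeta .
\]
On the whole contour, $\E\|\tilde f_{-\zeta}-f\|_{[\gamma]}^2\le CR^2|\zeta|^{s-\gamma}$. On the arc $|\zeta|=2\kappa^2$ this follows from $\|(T_X-\zeta)^{-1}\|\le\kappa^{-2}$. Elsewhere $-\zeta\in\Sigma$ and $|\zeta|\ge\lambda/2$, and it follows from Proposition~\ref{prop:oracle}, \eqref{eq:energy} and \eqref{eq:reduce} with $t=|\zeta|$ and $h=f_t$. By Minkowski's inequality,
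\[
\big(\E\|\bar f-f\|_{[\gamma]}^2\big)^{1/2}\le CR\oint_{\partial\mathcal D_\nu}\frac{|\zeta|^{(s-\gamma)/2-1}}{1+\nu|\zeta|}\,|\mathrm d\zeta|\le CR\nu^{-(s-\gamma)/2}.
\]
This proves (a).

\textbf{Step 4: the bias of a general filter.} Let $r=f-f_\lambda$ and
\[
u=\bar f-f_\lambda=\varphi_\nu(T_X)\frac1n\sum_ir(x_i)k_{x_i}-\psi_\nu(T_X)f_\lambda .
\]
By \eqref{eq:filter},
\[
\|(T_X+\lambda)^{1/2}u\|_\cH\le2E\|r\|_X+2F\sqrt\lambda\,\|f_\lambda\|_\cH .
\]
In particular, $\lambda\E\|u\|_\cH^2\le CR^2\lambda^s$. Let $\Theta_i=\|T^{1/2}(T_{X\setminus x_i}+\lambda)^{-1/2}\|^2\le\kappa^2/\lambda$. This variable is independent of $x_i$, and $T\preceq\Theta_i(T_X+\lambda)$ for every $i$. Hence
\[
\E\|u\|_{L^2}^2\le\frac Cn\sum_i\E\Big[\Theta_i\big(r(x_i)^2+\lambda\|f_\lambda\|_\cH^2\big)\Big]\le CR^2\lambda^s\,\E\Theta_1 .
\]
By \eqref{eq:reduce}, it remains to bound $\E\Theta_1$. If $\|T\|\le\lambda$, then $\Theta_1\le1$. Otherwise we use the operator Bernstein inequality in the form of \citet[first lemma of Section~7.3]{ZLL}, whose proof needs only $M_\alpha<\infty$. It states that the sample covariance $\hat T$ of $N$ i.i.d.\ points satisfies, with probability at least $1-\delta$,
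\[
\big\|(T+\lambda)^{-1/2}(T-\hat T)(T+\lambda)^{-1/2}\big\|\le\tfrac43v+\sqrt{2v},
\]
where
\[
v=\frac{M_\alpha^2}{N\lambda^\alpha}\ln\frac{4\tr\big(T(T+\lambda)^{-1}\big)(\|T\|+\lambda)}{\delta\|T\|}.
\]
Take $N=n-1$ and $\delta=\lambda/(2\kappa^2)$. The logarithm is at most $\ln(16\kappa^4\nu^2)\le C\ln n$, so $v\le1/8$ when $c$ is small. On this event $T+\lambda\preceq3(\hat T+\lambda)$, and thus $\Theta_1\le9/2$. It follows that $\E\Theta_1\le5$, which proves (b).
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Use the kernel of Section~\ref{sec:ex1}. Let $j$ be the least index with $n|I_j|\le1/2$, so that $t=2^{-j}\asymp n^{-1/\alpha}$. Consider the targets $f_\pm=\pm Rt^{s/2}b_{I_j}$ with the same noise law. With probability at least $1/2$ the sample misses $I_j$, and on this event the data have the same distribution under both targets. Every estimator satisfies
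\[
\|\hat f-f_+\|_{[\gamma]}^2+\|\hat f-f_-\|_{[\gamma]}^2\ge2R^2t^{s-\gamma}.
\]
So $\cR_n\ge R^2t^{s-\gamma}/2$. Combining this with \eqref{eq:classical} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Put $N=\lceil n^{1/(8\beta)}\rceil$, $t=(\ln N/n)^{1/\alpha}$ and $\lambda=1/\nu$. The input $x=(J,\varsigma_0,\dots,\varsigma_N)$ ranges over a finite set. Its coordinates are independent, the $\varsigma_j$ are uniform signs, and $J\in\{0,\dots,N\}$ has $\mathbb P(J=j)=t^\alpha$ for $j\ge1$.

If $\lambda>t$, take $k=t\,\varsigma_0\otimes\varsigma_0$ and $\fs=Rt^{s/2}\varsigma_0$. Then $\hat f_\nu=0$, and the squared error is $R^2t^{s-\gamma}$.

Now let $\lambda\le t$. Put $a_0=0$ and $a_j=t^{-\alpha/2}\mathbf 1\{J=j\}$ for $j\ge1$, and define
\[
h_j=\sqrt t\,a_j+\sqrt\lambda\,\varsigma_j,\qquad k=\sum_{j=0}^Nh_j\otimes h_j,\qquad\fs=R\lambda^{(s-1)/2}h_0 .
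\]
The $h_j$ are orthogonal in $L^2$ and orthonormal in $\cH$. The eigenvalue of $h_0$ is $\lambda$, and the others equal $t+\lambda$. For large $n$ we have $2t\le(N+1)^{-\beta}$, and both $M_\alpha^2$ and $k(x,x)$ are at most $2+(2N+1)t^\alpha\le3$. So the assumptions hold.

In the basis $(h_j)$, write $T_X=\lambda I+\Delta+Y$ with $\Delta=\operatorname{diag}(t\|a_j\|_X^2)$. The nonzero entries of $\Delta$ are at least $t/\ln N$. Each entry of $Y$ has second moment at most $9t\lambda/n$, so $\|Y\|^2\le t\lambda N^3/n$ with probability $1-O(1/N)$. The number of values $j\ge1$ of $J$ missed by the sample is asymptotically Poisson with mean one, since its factorial moments tend to one. The signs are independent of $J$. By the central limit theorem, the following therefore hold together with probability bounded away from zero:
\begin{itemize}
\item $\|Y\|^2\le t\lambda N^3/n$;
\item exactly one value $j\ge1$ is missed;
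\item $\chi=\langle\varsigma_0,\varsigma_j\rangle_X$ satisfies $|\chi|\ge n^{-1/2}$.
\end{itemize}

On this event, $\ker\Delta$ is spanned by $v_\pm=(h_0\pm h_j)/\sqrt2$. These are eigenvectors of the compression of $Y$ to $\ker\Delta$, with eigenvalues $\pm\lambda\chi$. Let $v_\pm'=v_\pm-\Delta^\dagger Yv_\pm$, where $\Delta^\dagger$ is the pseudo-inverse. Then $\|v_\pm'-v_\pm\|_\cH=o(1)$ and
\[
\|(T_X-\lambda\mp\lambda\chi)v_\pm'\|_\cH=\|(\pm\lambda\chi-Y)\Delta^\dagger Yv_\pm\|_\cH\le\frac{2\lambda N^3\ln N}{n}=o(\lambda|\chi|),
\]
uniformly in $\lambda$. So, up to $o(1)$, the projection $\Pi=\mathbf 1\{T_X\ge\lambda\}$ fixes one of $v_\pm$ and annihilates the other. Hence $|\langle\Pi h_0,h_j\rangle_\cH|=1/2+o(1)$. Since $\E[\hat f_\nu\mid X]=\Pi\fs$, the conditional risk is at least
\[
\tfrac15R^2\lambda^{s-1}(t+\lambda)^{1-\gamma}\ge\tfrac15R^2t^{s-\gamma}.\qedhere
\]
\end{proof}

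\subsection{Suboptimality on a fixed kernel}

We use the kernel and notation of Section~\ref{sec:ex2}. Put $t_*=n^{-1/(s+p)}$, so that $t_*^{-p-\gamma}/n=t_*^{s-\gamma}$.

\begin{proof}[Proof of Theorem~\ref{thm:sub}(a)]
By \eqref{eq:classical}, it suffices to construct an estimator with risk $O(t_*^{s-\gamma})$. Estimate by zero all blocks with $t<t_*$ and all components of $k_0$ with eigenvalue below $t_*$. This costs at most $R^2(3t_*)^{s-\gamma}$.

For each remaining eigenfunction $e$ of $k_0$, estimate its coefficient by $n^{-1}\sum_iy_ie(x_i)$. This is unbiased and has variance $O(1/n)$, since $|e|\le2$. These components contribute $O(t_*^{-p-\gamma}/n)$ to the risk.

On a block with $t\ge t_*$, the target is
\[
v_1g_1+v_2g_2=c_1b_1+c_2b_2+c_3b_3,\qquad(c_1,c_2,c_3)=\big(v_1-q^2v_2,\ q(v_1+v_2),\ qwv_2\big),
\]
and $c_m^2\le R^2(3t)^s$. Let $\hat c_m=n^{-1}\sum_iy_ib_m(x_i)/\|b_m\|_X^2$ if $\|b_m\|_X^2\ge1/2$, and $\hat c_m=0$ otherwise. By \eqref{eq:cheb},
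\[
\E(\hat c_m-c_m)^2\le\frac{2\sigma^2}{n}+\frac{8c_m^2}{n|I_m|}.
\]
This is $O(1/n)$ for $m=2,3$. It is $O(t^{-p}/n)$ for $m=1$ when $l=0$.

If $l\ge1$, solve for $(v_1,v_2)$ from $(\hat c_2,\hat c_3)$, and note that $q^2w^2=4^lt^p$. If $l=0$, solve from $(\hat c_1,\hat c_2)$, and note that $q^2=t^p$. In both cases each coefficient has mean squared error $O(4^{-l}t^{-p}/n)$. By \eqref{eq:blocknorm}, these blocks contribute at most
\[
C\sum_{t\ge t_*}\sum_{l\ge0}\frac{4^{-l}t^{-p-\gamma}}{n}\lesssim t_*^{s-\gamma},
\]
where $t$ runs over dyadic values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}(b)]
The blocks have disjoint supports, so a spectral algorithm acts on each of them separately.

\textbf{Step 1: one block.} Call a block \emph{partially observed} if the sample misses $I_1$ and both $U=\|b_2\|_X^2$ and $V=\|b_3\|_X^2$ lie in $[1/2,3/2]$. In the basis $(\sqrt tg_1,\sqrt tg_2)$, the restriction of $T_X$ to such a block is
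\[
\mathsf T=z\begin{pmatrix}U&U\\U&U+w^2V\end{pmatrix},\qquad z=z_{j,l}:=q^2t=16^l2^{-j(1+p)}.
\]
Its trace, its determinant and its Rayleigh quotients at $(1,\pm1)$ show that its eigenvalues satisfy
\[
z\le z_+\le4z,\qquad w^2z/16\le z_-\le w^2z .
\]
Let $\Phi(u)=u\varphi_\nu(u)$. If the target has coefficients $v=(v_1,v_2)$ on $(g_1,g_2)$, then those of $\hat f_\nu$ are
\[
\hat v=\Phi(\mathsf T)v+\sqrt t\,\varphi_\nu(\mathsf T)\xi,\qquad\xi=\frac{\sqrt t}{n}\sum_i\varepsilon_i\big(g_1(x_i),g_2(x_i)\big)^\top .
\]
The vector $\xi$ lies in the range of $\mathsf T$, and $\E[|\xi|^2\mid X]\le4\sigma^2z/n$. The positive eigenvalues of $\mathsf T$ are at least $4^{-l}z/16$, and $\varphi_\nu(u)\le E/u$. Therefore
\begin{equation}\label{eq:noise}
\E\Big[\sup_\nu\big|\sqrt t\,\varphi_\nu(\mathsf T)\xi\big|^2\;\Big|\;X\Big]\le\frac{Ct^{-p}}{n}.
\end{equation}
By \eqref{eq:filter}, $0\le\Phi(u)\le E\nu u$ and $|1-\Phi(u)|\le F/(\nu u)$. This has two consequences:
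\begin{align}
\nu z\le\frac1{8E}\quad&\Longrightarrow\quad\|\Phi(\mathsf T)\|\le\frac12,\label{eq:shrink}\\
\nu z\ge4F,\ \ \nu w^2z\le\frac1{4E}\quad&\Longrightarrow\quad\Phi(\mathsf T)_{12}=zU\,\frac{\Phi(z_+)-\Phi(z_-)}{z_+-z_-}\ge\frac1{16}.\label{eq:alias}
\end{align}
For the second, we used $\Phi(z_+)\ge3/4$ and $\Phi(z_-)\le1/4$.

\textbf{Step 2: the target.} Fix an integer $l$ with $4^l\ge64EF$, and a small $\eta>0$. Let $J_0$ and $J_1$ be the least positive integers with
\[
n2^{-J_0\alpha}J_0^{-\iota}\le\eta,\qquad n2^{-J_1(s+p)}\le\eta .
\]
Then $J_0\le J_1$, $2^{-J_0}\asymp(\ln^\iota n/n)^{1/\alpha}$ and $2^{-J_1}\asymp t_*$. For large $n$, all the blocks below exist. Let $a_n^2=c'r_n$, and give $\fs$ the coefficients
\begin{itemize}
\item $v=(a_nt^{\gamma/2},0)$ on the block $(J_0+4l,\,l+1)$;
\item $v=(0,a_nt^{\gamma/2})$ on the block $(J_1,0)$ and on the blocks $(j,l)$ with $J_0\le j\le J_1+4l$.
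\end{itemize}
All other coefficients are zero. With $\vartheta=s-\gamma-p(1-s)$, \eqref{eq:blocknorm} gives
\[
\|\fs\|_{[s]}^2\lesssim a_n^2\Big(2^{J_0(s-\gamma)}+\sum_{j=1}^{J_1+4l}2^{j\vartheta}\Big)\lesssim\frac{a_n^2}{r_n}.
\]
Here the sum has order $n^{\vartheta/(s+p)}$ if $\vartheta>0$. Otherwise it is $O(\ln n)$, and the first term dominates. So Assumption~\ref{a:src} holds when $c'$ is small.

The intervals $I_1$ of these blocks have total length at most $C\eta/n$, with $C$ depending only on $\alpha$. The probabilities \eqref{eq:cheb} for their intervals $I_2,I_3$ sum to $O(1/(nt_*^s))=o(1)$. So for small $\eta$ and large $n$, all these blocks are partially observed with probability at least $1-\delta/2$.

On this event, multiply \eqref{eq:noise} by $t^{-\gamma}$ and sum over the blocks. The result is $O(t_*^{s-\gamma})=o(a_n^2)$. By Markov's inequality, with total probability at least $1-\delta$, all these blocks are partially observed and each noise term is at most $a_nt^{\gamma/2}/32$ for all $\nu$. We work on this event.

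\textbf{Step 3: every $\nu$ fails on some block.} There are three cases.
\begin{itemize}
\item Suppose that $\nu z_{J_0,l}<4F$. Then $\nu z_{J_0+4l,\,l+1}\le64F\cdot16^{-l}\le1/(8E)$, so \eqref{eq:shrink} applies to the block $(J_0+4l,l+1)$.
\item Suppose that $\nu z_{J_1,0}\ge4F$. Then \eqref{eq:alias} applies to the block $(J_1,0)$, where $w=0$.
\item Otherwise, $\nu z_{J_0,l}\ge4F>\nu z_{J_1,0}\ge\nu z_{J_1+4l,\,l}$. Consecutive values of $z_{j,l}$ have ratio $2^{1+p}<4$, so some $j\in[J_0,J_1+4l]$ has $4F\le\nu z_{j,l}\le16F$. Then $\nu w^2z_{j,l}\le16F\cdot4^{-l}\le1/(4E)$, and \eqref{eq:alias} applies to the block $(j,l)$.
\end{itemize}
In each case, the block in question has $|\hat v_1-v_1|\ge a_nt^{\gamma/2}/32$. By \eqref{eq:blocknorm}, $\|\hat f_\nu-\fs\|_{[\gamma]}^2\gtrsim a_n^2=c'r_n$, simultaneously for all $\nu$.
\end{proof}

\begin{thebibliography}{14}

\bibitem[Caponnetto and De~Vito(2007)]{CDV}
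A.~Caponnetto and E.~De~Vito.
Optimal rates for the regularized least-squares algorithm.
\emph{Foundations of Computational Mathematics}, 7:331--368, 2007.

\bibitem[Fischer and Steinwart(2020)]{FS}
S.~Fischer and I.~Steinwart.
Sobolev norm learning rates for regularized least-squares algorithms.
\emph{Journal of Machine Learning Research}, 21(205):1--38, 2020.

\bibitem[Jun et~al.(2019)]{JCO}
K.-S. Jun, A.~Cutkosky, and F.~Orabona.
Kernel truncated randomized ridge regression: Optimal rates and low noise acceleration.
\emph{Advances in Neural Information Processing Systems}, 32, 2019.

\bibitem[Kahal\'e(2026)]{Kah}
N.~Kahal\'e.
Stochastic gradient descent with initial regularization.
arXiv:2608.22953, 2026.

\bibitem[Li et~al.(2024)]{LGSL}
Y.~Li, W.~Gan, Z.~Shi, and Q.~Lin.
Generalization error curves for analytic spectral algorithms under power-law decay.
arXiv:2401.01599, 2024.

\bibitem[Lin et~al.(2020)]{LRRC}
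J.~Lin, A.~Rudi, L.~Rosasco, and V.~Cevher.
Optimal rates for spectral algorithms with least-squares regression over Hilbert spaces.
\emph{Applied and Computational Harmonic Analysis}, 48:868--890, 2020.

\bibitem[Long et~al.(2024)]{LPW}
J.~Long, X.~Peng, and L.~Wu.
Optimal rates and saturation for noiseless kernel ridge regression.
arXiv:2402.15718, 2024.

\bibitem[Mourtada and Rosasco(2022)]{MR}
J.~Mourtada and L.~Rosasco.
An elementary analysis of ridge regression with random design.
arXiv:2203.08564, 2022.

\bibitem[Pathak et~al.(2024)]{PWX}
R.~Pathak, M.~J. Wainwright, and L.~Xiao.
Noisy recovery from random linear observations: Sharp minimax rates under elliptical constraints.
\emph{The Annals of Statistics}, 52, 2024.

\bibitem[Pillaud-Vivien et~al.(2018)]{PRB}
L.~Pillaud-Vivien, A.~Rudi, and F.~Bach.
Statistical optimality of stochastic gradient descent on hard learning problems through multiple passes.
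\emph{Advances in Neural Information Processing Systems}, 31, 2018.

\bibitem[Sun and Wu(2020)]{SW}
H.~Sun and Q.~Wu.
Optimal rates of distributed regression with imperfect kernels.
arXiv:2006.16744, 2020.

\bibitem[Va\v{s}kevi\v{c}ius and Zhivotovskiy(2023)]{VZ}
T.~Va\v{s}kevi\v{c}ius and N.~Zhivotovskiy.
Suboptimality of constrained least squares and improvements via non-linear predictors.
\emph{Bernoulli}, 29, 2023.

\bibitem[Wang and Wang(2026)]{WW}
C.~Wang and Y.~Wang.
Random projections for spectral algorithms: Optimal rates in Sobolev norms.
arXiv:2610.30948, 2026.

\bibitem[Zhang et~al.(2024)]{ZLL}
H.~Zhang, Y.~Li, and Q.~Lin.
On the optimality of misspecified spectral algorithms.
\emph{Journal of Machine Learning Research}, 25(188):1--50, 2024. arXiv:2303.14942.

\end{thebibliography}

\end{document}
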